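\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Classification of exchange matrices of rank two up to mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that mutation equivalence is decidable for skew-symmetrizable integer matrices of rank two and arbitrary size, and for Fano polygons. Such a matrix determines a genus one Lefschetz fibration over the $2$-disk. We use configurations of rays in an affine cone to bring every sequence of mutations to a standard form, and also deduce that the cluster modular group of the matrix is finitely generated.
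\end{abstract}

\maketitle

\section{Introduction}

Fomin and Zelevinsky \cite{FZ} attach a cluster algebra to each skew-symmetrizable integer matrix, and this algebra depends only on the class of the matrix under an operation called mutation. It is a standing problem to find an algorithm which tells whether two matrices are in the same class \cite[Chapter 2]{FWZ}. Algorithms exist for $3\times 3$ matrices \cite{ABBS,Se}, for finite mutation classes, and for pairs of acyclic quivers \cite{CK}. To our knowledge there is none even for quivers with four vertices, whose mutation graphs contain arbitrarily long cycles \cite{FN}. The same problem arises for Fano polygons, whose mutation classes organize the classification of orbifold del Pezzo surfaces. Kasprzyk, Nill and Prince \cite{KNP} find finitely many representatives for each singularity content and give invariants to separate them, but leave open whether these invariants are complete. In this article we restrict the \emph{rank} of the matrix, in the sense of linear algebra, and put no restriction on its size or its entries. Rank two covers all nonzero $3\times 3$ exchange matrices, all nonzero $4\times4$ ones of determinant zero, and the quivers of Fano polygons.

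A matrix of rank two is a list of weighted vectors in $\Z^2$. Regarded as vanishing cycles, these define a genus one Lefschetz fibration over the $2$-disk. Baykur and Kamada \cite{BK}, building on \cite{KMMW}, classify such fibrations for certain non-trivial global monodromies: they fix the word read along the boundary and simplify a graph, called a chart, until it is standard. Like them, we seek a standard form, here for the global monodromies of all matrices of rank two. Our charts, so named by analogy, are configurations of rays in an affine cone that records the boundary word, with mutations as the only moves allowed. The standard form is then no longer unique, so we must simplify sequences of moves as well as charts. We prove that there are finitely many standard charts, that every chart is equivalent to one of them, and that any sequence of moves between two of them can be deformed to pass through standard charts only (Theorem~\ref{thm:standard}). Together with a description of the changes of boundary word (Theorem~\ref{thm:cones}), this solves the mutation equivalence problem in rank two (Theorem~\ref{thm:main}) and for Fano polygons (Corollary~\ref{cor:fano}). It also gives finiteness results for mutation classes and cluster modular groups (Corollaries~\ref{cor:finite} and~\ref{cor:modular}).

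Several ingredients are borrowed. Seeds of vectors come from \cite{FG,GHK2}, and the affine cone that carries our charts comes from Gross, Hacking and Keel \cite{GHK}; Mandel \cite{Ma} used it to study cluster varieties of rank two. When all weights are one, mutations are related to Hurwitz moves and to toric models of log Calabi--Yau surfaces by Hacking and Keating \cite{HK}, and Orevkov's special forms for factorizations of $3$-braids \cite{Or} are a close analogue of the first part of Theorem~\ref{thm:standard}. Corti \cite{Co} sketches a proof that mutation classes of Fano polygons correspond to deformation families of surfaces. We use none of these last three results. The deformation of paths is a peak reduction in the manner of Whitehead, and Lemma~\ref{lem:top} plays the role of Warkentin's forks \cite{Wa}.

\section{Preliminaries}

\subsection{Exchange matrices and seeds}

An \emph{exchange matrix} is a square integer matrix $B=(b_{ij})$ such that $DB$ is skew-symmetric for some positive diagonal matrix $D$. Write $[x]_+=\max(x,0)$. The \emph{mutation} of $B$ at $l$ is given by
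\[
b'_{ij}=\begin{cases}-b_{ij}& \text{if } l\in\{i,j\},\\
b_{ij}+[b_{il}]_+b_{lj}+b_{il}[-b_{lj}]_+&\text{otherwise.}\end{cases}
\]
Two matrices are \emph{mutation equivalent} if they are related by mutations and a simultaneous permutation of rows and columns. Our main result is the following.

\begin{thm}\label{thm:main}
There is an algorithm which takes two $n\times n$ exchange matrices of rank two, for any $n$, and decides whether they are mutation equivalent.
\end{thm}

A row of $B$ vanishes exactly when the corresponding column does, and mutations neither create nor destroy such rows. We therefore assume that there are none.

\begin{defn}
A \emph{seed} is a finite set of \emph{nodes}, each with a primitive vector $w_i\in\Z^2$ and a \emph{color} $(m_i,c_i)$, which is a pair of positive integers. The \emph{weight} of the node is $k_i=m_ic_i$. Seeds are \emph{isomorphic} if they differ by an element of $SL(2,\Z)$ and a color preserving bijection. The \emph{mutation} at $l$ replaces $w_l$ by $-w_l$, and every other $w_i$ by its image under
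\begin{equation}\label{eq:mu}
\mu_l(x)=x+k_l\,[\det(x,w_l)]_+\,w_l .
\end{equation}
A seed is \emph{full} if the vectors $m_iw_i$ generate $\Z^2$.
\end{defn}

The map $\mu_l$ shears one side of the line $\R w_l$ in the direction of $w_l$. Shearing the other side instead changes the result by an element of $SL(2,\Z)$, so we may use either side. Note also that there is only one color of weight one.

\begin{lem}\label{lem:seed}
The formula $b_{ij}=m_ic_j\det(w_i,w_j)$ gives a bijection between isomorphism classes of full seeds and exchange matrices of rank two up to permutation. It commutes with mutation.
\end{lem}

\begin{proof}
Given $B$, let $\Lambda\cong\Z^2$ be the lattice generated by its rows, and write the $i$-th row as $m_iw_i$ with $w_i$ primitive in $\Lambda$ and $m_i>0$. The $j$-th coordinate is a nonzero integral linear function on $\Lambda$ vanishing on $w_j$. It thus equals $\epsilon_jc_j\det(\,\cdot\,,w_j)$ with $c_j>0$ and $\epsilon_j=\pm1$. If $w_i$ and $w_j$ are independent, then $b_{ij}b_{ji}<0$, so $\epsilon_i=\epsilon_j$. As the $w_i$ span the plane, all the signs agree, and exactly one orientation of $\Lambda$ makes them positive. This gives a full seed with matrix $B$.

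Conversely, the matrix of a full seed is skew-symmetrized by $D=\operatorname{diag}(c_i/m_i)$. The injective map $x\mapsto(c_j\det(x,w_j))_j$ takes $m_iw_i$ to its $i$-th row, so the two constructions are inverse to each other. Finally, for $i\ne l$, mutation replaces $m_iw_i$ by $m_iw_i+[b_{il}]_+m_lw_l$. Hence it preserves fullness, and expanding the determinants gives the formula for $b'_{ij}$.
\end{proof}

From here on seeds need not be full.

\subsection{Cones and fans}

Let $e_1,\dots,e_N$ be integers, where $N\ge3$ and indices are read modulo $N$. Take $N$ copies of the positive quadrant, the $i$-th with positive lattice basis $r_i,r_{i+1}$, and glue them cyclically. Give the union of two neighboring quadrants the linear coordinates in which
\begin{equation}\label{eq:e}
r_{i-1}+r_{i+1}=-e_i\,r_i .
\end{equation}
We call the result $U$ a \emph{cone}. Away from its apex it is a surface with transition maps in $SL(2,\Z)$. An \emph{isomorphism} of cones is a homeomorphism which is locally given by elements of $SL(2,\Z)$.

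A \emph{ray} of $U$ is a primitive lattice point, which we identify with the half-line through it. A \emph{fan} is a set of at least three rays that cuts $U$ into unimodular sectors, that is, copies of the quadrant. Any finite set of rays lies in a fan. Each ray $r$ of a fan has a number $e(r)$ defined by \eqref{eq:e}, and these numbers recover $U$. The plane $\R^2$ is a cone, and for its fans we write $d(r)$ in place of $e(r)$.

\subsection{Monodromies and radial charts}

Place finitely many colored nodes on rays of $U$. Let $k(r)$ be the total weight on $r$, and call $r$ \emph{occupied} if $k(r)>0$. Choose a fan containing the occupied rays and replace each number $e(r)$ by $e(r)+k(r)$. This reglues $U$ by a shear along each occupied ray, and the result does not depend on the fan.

\begin{defn}
Such a placement $c$ is a \emph{radial chart}, or simply a \emph{chart}, if the reglued cone is isomorphic to the plane. An isomorphism with the plane gives \emph{flat coordinates} for $c$. Two rays are \emph{opposite} in $c$ if their flat coordinates are negatives of each other. A \emph{chart move} transfers one node to the opposite ray. We identify charts that have the same number of nodes of each color on each ray, and call two charts \emph{equivalent} if they are related by chart moves.
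\end{defn}

In flat coordinates, every fan containing the occupied rays becomes a fan of the plane with
\begin{equation}\label{eq:d}
d(r)=e(r)+k(r),
\end{equation}
and the nodes form a seed $s(c)$, well defined up to isomorphism. Conversely, given a seed $s$, choose a fan of the plane containing its vectors and use \eqref{eq:d} to define $e$. This gives a cone $U(s)$ with a chart $c_s$ whose seed is $s$.

\begin{prop}\label{prop:chart}
A chart move takes a chart to a chart and mutates its seed. Two seeds $s,s'$ are mutation equivalent up to isomorphism if and only if there is an isomorphism $\psi\colon U(s')\to U(s)$ such that $\psi(c_{s'})$ is equivalent to $c_s$.
\end{prop}

\begin{proof}
Let $l$ be the node that is moved, and take a fan containing the occupied rays and the ray $-w_l$. The map \eqref{eq:mu} takes it to a fan of the plane. It adds $k_lw_l$ to the sum of the two neighbors of $w_l$, and does the same for $-w_l$. Thus $d(w_l)$ decreases by $k_l$, $d(-w_l)$ increases by $k_l$, and the other numbers $d$ are unchanged. The move changes the numbers $k$ in the same way. So composing the old flat coordinates with $\mu_l$ gives flat coordinates for the new placement. The second statement follows, since a chart $c$ in $U(s)$ has $s(c)\cong s'$ exactly when it is the image of $c_{s'}$ under an isomorphism of cones.
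\end{proof}

The two rays involved in a move remain opposite after it, so each move is undone by moving the same node again.

Following \cite{BK,KMMW}, put
\[
s_1=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
s_2=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad
S=s_1s_2s_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
By \eqref{eq:e}, the matrix $s_1^{e_i}S$ changes the basis $(r_{i-1},r_i)$ to $(r_i,r_{i+1})$. The \emph{monodromy} of $U$ is therefore
\begin{equation}\label{eq:M}
M=(s_1^{e_1}S)(s_1^{e_2}S)\cdots(s_1^{e_N}S),
\end{equation}
which is well defined up to conjugation. The monodromy of a seed $s$, or of its matrix, is that of $U(s)$.

\begin{rk}
If the fan contains the occupied rays of a chart, then inserting $k(r_i)$ letters $s_1$ in the $i$-th bracket of \eqref{eq:M} gives the identity. This writes $M^{-1}$ as a product of conjugates of $s_1$, which is the monodromy factorization of a genus one Lefschetz fibration over the $2$-disk. In the language of \cite{BK}, it is described by a chart in which every black vertex is joined directly to the boundary. The cone records the boundary word without reference to a particular fan.
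\end{rk}

\section{Isomorphisms of cones}

Proposition~\ref{prop:chart} separates our problem into finding the isomorphisms $\psi$ and comparing charts in a single cone. We start with the former.

Let $\Gamma$ be the group of homeomorphisms of $\R$ that lift the action of an element of $SL(2,\Z)$ on the circle of directions $\R/2\pi\Z$. It acts on the universal cover of $\R^2\setminus\{0\}$. It is a central extension of $PSL(2,\Z)$ by the infinite cyclic group generated by the translation $\zeta$ by $\pi$. Let $\tilde s_1,\tilde s_2$ be the lifts of $s_1,s_2$ that have fixed points, and let $\tilde S$ be the translation by $\pi/2$. The group $\Gamma$ is the braid group on three strands with standard generators $\tilde s_1,\tilde s_2$ \cite[\S10]{Mi}. So there is a homomorphism $\alpha\colon\Gamma\to\Z$ with $\alpha(\tilde s_1)=1$, $\alpha(\tilde S)=3$ and $\alpha(\zeta)=6$.

Develop the universal cover of $U$ minus its apex, starting with $(r_0,r_1)$ as the standard basis. The lifted rays $r_i$, $i\in\Z$, have increasing angles $\theta_i$. Thus the cover is identified with the part of the universal cover of $\R^2\setminus\{0\}$ over the interval $J=(\inf\theta_i,\sup\theta_i)$. The deck transformation is
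\[
\tilde M=(\tilde s_1^{\,e_1}\tilde S)\cdots(\tilde s_1^{\,e_N}\tilde S),\qquad \tilde M(\theta_i)=\theta_{i+N}.
\]
It increases every point of $J$ and fixes any finite endpoint. Hence $J$ is a component of the set $\{\theta:\tilde M(\theta)>\theta\}$. There are two possibilities. Either $J=\R$, or $\tilde M$ has a fixed point. In the second case $M$ is parabolic or hyperbolic, and $\langle\zeta\rangle$ permutes the components of this set simply transitively.

Let $U'$ be another cone, with data $J'$ and $\tilde M'$. The isomorphisms $U'\to U$ are exactly the maps induced by elements $\gamma\in\Gamma$ with
\begin{equation}\label{eq:iso}
\gamma\tilde M'\gamma^{-1}=\tilde M,\qquad \gamma(J')=J .
\end{equation}
If the first equation holds, then so does the second after we multiply $\gamma$ by a power of $\zeta$. This power is unique if $J\neq\R$ and arbitrary if $J=\R$. Moreover, if the first equation holds in $PSL(2,\Z)$, then its two sides differ by a power of $\zeta$. So it holds in $\Gamma$ if and only if $\alpha(\tilde M')=\alpha(\tilde M)$.

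In particular, $\Aut(U)$ is generated by suitable lifts of generators of the centralizer of $M$ in $PSL(2,\Z)$, together with $\zeta$ if $J=\R$. In the free product $PSL(2,\Z)=\Z_2*\Z_3$, conjugacy is decided by comparing cyclically reduced words. The centralizer of a non-trivial element is cyclic, and a generator can be read from such a word \cite[\S4.1]{MKS}. The centralizer of the identity has two generators. The remaining steps are effective as well. The finite endpoints of $J$ are eigendirections of $M$, and the image of a ray under $\gamma$ is found by locating it between two consecutive $r_i$.

Finally, $\alpha(\tilde M)=\sum(e_i+3)$. For the plane we have $\tilde M=\zeta^2$, so this sum is $12$. By \eqref{eq:d}, it is $12-K$ for a cone containing a chart of total weight $K$. To summarize:

\begin{thm}\label{thm:cones}
Two cones containing charts of the same total weight are isomorphic if and only if their monodromies are conjugate in $PSL(2,\Z)$. This can be decided, and an isomorphism can be computed when there is one. The group $\Aut(U)$ is finitely generated, and a generating set can be computed.
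\end{thm}

\section{Standard forms for charts and their moves}

Fix a cone $U$ and a fan $\Sigma$ with $N$ rays. The \emph{height} $h$ is the function on $U$ which is linear on each sector of $\Sigma$ and equals $1$ on the rays of $\Sigma$. The \emph{level} of a chart is the greatest height of an occupied ray. A chart is \emph{standard} if its level is at most $2$. There are $2N$ rays of height at most $2$, so $n$ given nodes form at most $(2N)^n$ standard charts.

A \emph{path} is a sequence of chart moves. The following paths are called \emph{elementary loops}:
\begin{itemize}
\item moving the same node twice;
\item moving alternately two nodes on equal or opposite rays, four moves in all;
\item moving alternately two nodes whose flat vectors have determinant $\pm1$ and whose weights are $\{1,1\}$, $\{1,2\}$ or $\{1,3\}$, with $5$, $6$ or $8$ moves in all, respectively.
\end{itemize}
The first two kinds are clearly closed. The computation in Lemma~\ref{lem:detour} shows that the third kind is closed too, the loop of length five exchanging its two nodes. To \emph{deform} a path is to insert or delete elementary loops finitely many times.

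\begin{thm}\label{thm:standard}
Let $U$ be a cone with a fan $\Sigma$.
\begin{itemize}
\item[(1)] Every chart in $U$ can be changed to a standard chart by an explicit sequence of chart moves.
\item[(2)] Every path joining two standard charts can be deformed to a path consisting of standard charts.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:graph}
Fix a finite set of colored nodes, and let $G$ be the finite graph whose vertices are the standard charts formed by these nodes and whose edges are the chart moves between them. The equivalence classes of all charts formed by these nodes correspond bijectively to the components of $G$. The graph $G$, and the component corresponding to a given chart, can be computed.
\end{cor}

The corollary is immediate from the theorem, since \eqref{eq:d} lets us test whether a placement of nodes is a chart. We prepare the proof of the theorem with three lemmas.

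Recall the Stern--Brocot description of the rays in a quadrant. Each ray $w\notin\Sigma$ is the sum of two rays $u,v$, its \emph{parents}, which span a unimodular sector inside a sector of $\Sigma$. We have $h(w)=h(u)+h(v)$, and every other ray strictly between $u$ and $v$ is higher than $w$. If $h(w)\geq3$, the parents can be named so that $h(u)<h(v)$, and then the parents of $v$ are $u$ and $v'=v-u$. Also, any proper unimodular subdivision of a unimodular sector contains the sum of its two generators.

The \emph{hull} of a chart consists of $\Sigma$, the occupied rays, and all their ancestors. It is a fan. A \emph{leaf} is a ray of the hull which is not in $\Sigma$ and is not a parent of another ray of the hull. A leaf $r$ is occupied, and its neighbors in the hull are its parents. So $e(r)=-1$ and $d(r)=k(r)-1\ge0$. The key observation is that, in flat coordinates, the two sectors adjacent to a leaf therefore cover at least a half-plane.

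In the three lemmas, $c$ is a chart of level $L\ge3$, and $w$ is an occupied ray of height $L$. We define $u,v,v'$ as above and put $k=k(w)$. The ray $w$ is a leaf. Reflecting the flat coordinates if necessary, which does not affect chart moves, we may assume that
\begin{equation}\label{eq:flat}
u=(1,0),\qquad w=(0,1),\qquad v=(-1,1-k).
\end{equation}
Let $H$ be the closed sector bounded by $u$ and $v$ that does not contain $w$. It contains all occupied rays other than $w$. In flat coordinates it is strictly convex if $k\ge2$, and it is the lower half-plane if $k=1$. We write $c^\dn$ for the chart obtained by moving all nodes on $w$ to the opposite ray.

\begin{lem}\label{lem:top}
A move on $c$ that does not raise the level is of one of two types:
\begin{itemize}
\item[I.] it moves a node from $w$ to the opposite ray, or from that ray to $w$;
\item[II.] $k=1$, and it moves a node from $u$ to $v$, or from $v$ to $u$.
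\end{itemize}
If $k\ge2$, the ray opposite to $w$ belongs to the hull of $c$.
\end{lem}

\begin{proof}
Consider a node on a ray of $H$. The opposite ray lies outside $H$, unless $k=1$ and the node is on $u$ or $v$. Every ray outside $H$ other than $w$ has height greater than $L$. This proves the first statement.

Let $k\geq2$, and suppose that $(0,-1)$ lies strictly between consecutive rays $(a,-b)$ and $(-a',-b')$ of the hull. These are in $H$, so $a,a'\ge1$, $b\ge0$ and $b'\ge(k-1)a'$. Unimodularity gives $ab'+a'b=1$, which forces $k=2$ and the two rays to be $u$ and $v$. The hull then has only three rays, whereas it contains $\Sigma$ and $w$.
\end{proof}

\begin{lem}\label{lem:one}
Suppose that $k=1$, and let $\kappa=k(v)$. There are rays $o_0,o_1,o_2,\dots$ and $p$ in $H$, the same for all charts obtained from $c$ by moves of type II, with the following properties.
\begin{itemize}
\item[(1)] In the coordinates \eqref{eq:flat}, $o_j=(\kappa-j,-1)$ and $p=o_1+o_2$. In particular, $o_\kappa$ is opposite to $w$.
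\item[(2)] $h(o_j)<L$ for $j\le2$, $\ h(o_j)>L$ for $j\ge4$, and $h(p)<h(o_3)$.
\end{itemize}
\end{lem}

\begin{proof}
The hull contains $\Sigma$, $v$ and $w$, so it has at least five rays. A second leaf would lie in the open lower half-plane, because $u$ and $v$ are parents of $w$. Its two adjacent sectors would fill this half-plane, leaving only four rays in the hull. Hence $w$ is the only leaf, and the hull consists of $\Sigma$, $w$ and the ancestors of $w$. This has two consequences. All rays of the hull other than $w$ and $v$ have height less than $h(v)$. Also, the neighbors of $v$ are $w$ and $v'$.

In $U$ we have $w+v'=2v$, so $d(v)=\kappa-2$, and $v'=(\kappa-2,-1)$ in the coordinates \eqref{eq:flat}. Moves of type II do not change the flat structure inside $H$. So the flat coordinates on $H$ normalized by
\[
u=(1,0),\qquad v=(-1,0),\qquad v'=(-2,-1)
\]
are unaffected by such moves. In these coordinates we define $o_j=(-j,-1)$ and $p=(-3,-2)$. They differ from \eqref{eq:flat} by a shear, which gives (1). We use them to prove (2).

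Consecutive rays of the hull lie in one sector of $\Sigma$ and have no occupied ray between them. Hence $h$ is linear between them in flat coordinates. For $j\ge2$ we have $o_j=v'+(j-2)v$. Thus $h(o_2)<L$ and $h(o_3)=h(v)+h(v')$, while $h(o_j)>2h(v)>L$ for $j\ge4$.

The neighbor of $u$ in $H$ is $u'=(x,-1)$ for some integer $x$. It differs from $v'$, since the hull has at least five rays, so $x\ge-1$. A vector with second coordinate $-1$ cannot be interior to a unimodular sector whose generators both have negative second coordinate. Therefore $o_1$ is in the hull, and $h(o_1)<h(v)$. If $x\geq 0$, the same holds for $o_0$. If $x=-1$, then $o_0=u+u'$, and $h(o_0)<h(u)+h(v)=L$.

Finally, either $p$ is in the hull, or $o_1$ and $o_2$ are consecutive in the hull. In the first case $h(p)<h(v)$. In the second case $h(p)=h(o_1)+h(o_2)<h(v)+h(v')$. In both cases $h(p)<h(o_3)$.
\end{proof}

\begin{lem}\label{lem:detour}
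Suppose that $k=1$, and let $i$ be the node on $w$. Let $c'$ be obtained from $c$ by moving a node $j$ of weight $t$ from $u$ to $v$, where $\kappa+t\le3$. Then $c^\dn$ is joined to $c'^\dn$ by moving $j$ and $i$ alternately, the pair $(i,j)$ taking the following positions:
\begin{align*}
t=1:\quad&(o_\kappa,u),\ (o_\kappa,o_{\kappa+1}),\ (v,o_{\kappa+1});\\
t=2:\quad&(o_\kappa,u),\ (o_\kappa,o_{\kappa+1}),\ (o_{\kappa+2},o_{\kappa+1}),\ (o_{\kappa+2},v);\\
t=3:\quad&(o_0,u),\ (o_0,o_1),\ (p,o_1),\ (p,o_2),\ (o_3,o_2),\ (o_3,v).
\end{align*}
This path and the path $c^\dn,c,c',c'^\dn$ together form an elementary loop.
\end{lem}

\begin{proof}
Start from the coordinates \eqref{eq:flat} and move $i$, shearing the left half-plane by $(x,y)\mapsto(x,y+|x|)$. In the resulting flat coordinates for $c^\dn$,
\begin{gather*}
u=(1,0),\quad o_\kappa=(0,-1),\quad o_{\kappa+1}=(-1,0),\\
o_{\kappa+2}=(-2,1),\quad o_{\kappa+3}=(-3,2),\quad v=(-1,1),
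\end{gather*}
and $p=(-3,1)$ if $\kappa=0$. At each further move, shear the half-plane that contains the other one of the two nodes. Let $z_m$ be the flat vector of the node about to be moved at the $m$-th step. Then $z_1=(1,0)$. Putting $z_0=(0,1)$, we have $z_{m+1}=t_mz_m-z_{m-1}$, where $t_m$ is $t$ for odd $m$ and $1$ for even $m$. So $z_1,z_2,\dots$ are
\begin{align*}
t=1:\quad&(1,0),\ (1,-1);\\
t=2:\quad&(1,0),\ (2,-1),\ (1,-1);\\
t=3:\quad&(1,0),\ (3,-1),\ (2,-1),\ (3,-2),\ (1,-1).
\end{align*}
The destinations $-z_m$ turn clockwise from $(-1,0)$ to $(-1,1)$. At each step the later destinations lie in the half-plane that is not sheared, so they keep the coordinates listed for $c^\dn$. This gives the stated positions.

In $c'^\dn$ the pair $(i,j)$ is at $(o_{\kappa+t},v)$, by Lemma~\ref{lem:one}. This is the last position in the list when $t=2,3$. When $t=1$ it is the last position with $i$ and $j$ exchanged, which is the same chart because the two nodes have the same color.
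\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:standard}.}
(1) Let $c$ have level $L\ge3$, and let $w$ be an occupied ray of height $L$. If $k\geq2$, pass to $c^\dn$. By Lemma~\ref{lem:top}, the nodes on $w$ land on another ray of the hull. That ray either has height less than $L$, or is a leaf and was occupied already. If $k=1$, first move all nodes on $v$ to $u$, and then move the node on $w$. It lands on $o_0$, which has height less than $L$ by Lemma~\ref{lem:one}. In both cases no ray higher than $L$ becomes occupied, and the number of occupied rays of height $L$ decreases. Repeating this, we reach a standard chart.

(2) Given a path with standard ends, let $R$ be the set of rays occupied somewhere along it. Suppose that the greatest height in $R$ is $L\ge3$, attained at $w$. Call a ray \emph{admissible} if it lies in $R\setminus\{w\}$ or has height less than $L$. It suffices to deform the path so that it occupies only admissible rays. Indeed, this decreases the number of rays of height $L$ in $R$ and adds no higher ray, so the theorem follows by induction.

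Let $c_a,\dots,c_b$ be a maximal stretch of the path on which $w$ is occupied. It contains neither end of the path. By Lemma~\ref{lem:top}, every move from $c_{a-1}$ to $c_{b+1}$ is of type I or II, and the first and last are of type I. At a move of type I, the ray opposite to $w$ is the same before and after the move, and it belongs to $R\setminus\{w\}$.

Consider a maximal run of moves of type II. It is preceded and followed by moves of type I, so $o_\kappa\in R\setminus\{w\}$ at both of its ends. By Lemma~\ref{lem:one}(2), we have $\kappa\le3$ at both ends, and if $\kappa=3$ at one of them, then $o_3$ and $p$ are admissible. The rays $u,v,o_0,o_1,o_2$ are admissible in any case. The moves in the run are commuting involutions. So we can deform the run to one that first transfers some nodes from $v$ to $u$, and then transfers some nodes from $u$ to $v$. Along the new run, $\kappa$ never exceeds the larger of its two end values. Do this for every run.

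Now replace each chart $c$ of the stretch by $c^\dn$. These charts occupy only admissible rays, and $c_a^\dn=c_{a-1}$ and $c_b^\dn=c_{b+1}$. If $c$ and $c'$ differ by a move of type I, then $c^\dn=c'^\dn$. All the moves involved here are between $w$ and its opposite ray, so the resulting closed path is a product of elementary loops of the first two kinds. If $c$ and $c'$ differ by a move of type II, then Lemma~\ref{lem:detour} joins $c^\dn$ to $c'^\dn$ across an elementary loop. This detour uses $o_3$ or $p$ only if $\kappa=3$ in $c$ or $c'$, so it occupies only admissible rays. We have thus deformed the stretch away from $w$. Treating every stretch in this way completes the proof. \qed

\section{Mutation classes of matrices and polygons}

We now combine the results of the last two sections.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Compute the seeds $s,s'$ of the two matrices as in Lemma~\ref{lem:seed}. If their colors, counted with multiplicity, are different, or if $U(s')$ is not isomorphic to $U=U(s)$, then the matrices are not equivalent. Otherwise use Theorem~\ref{thm:cones} to compute an isomorphism $\psi\colon U(s')\to U$ and generators of $\Aut(U)$. Choose a fan of $U$, and compute the graph $G$ of Corollary~\ref{cor:graph}.

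Automorphisms of $U$ take charts to charts and commute with chart moves. Hence they permute the equivalence classes of charts, which are the finitely many components of $G$. We compute the permutation induced by a generator by applying it to one vertex in each component and bringing the result to standard form. Every isomorphism $U(s')\to U$ is the composite of $\psi$ with an automorphism. So by Proposition~\ref{prop:chart}, the matrices are equivalent if and only if the components corresponding to $c_s$ and $\psi(c_{s'})$ lie in the same orbit of this finite permutation group. \qed
\medskip

The proof identifies the mutation classes with given colors and given cone with the orbits of $\Aut(U)$ on the components of $G$. By Theorem~\ref{thm:cones}, we obtain:

\begin{cor}\label{cor:finite}
Let $B$ be an $n\times n$ exchange matrix of rank two whose seed lies in a fan of the plane with $N$ rays. The exchange matrices of rank two with the same colors as $B$ and with conjugate monodromy form at most $(2N)^n$ mutation classes.
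\end{cor}

An element of the \emph{cluster modular group} of $B$ is represented by a sequence of mutations, followed by a permutation, which takes $B$ to itself. Two representatives are identified if they induce the same cluster transformation \cite{FG}. For the nodes $i,j$ of an elementary loop we have $|b_{ij}b_{ji}|\le3$, and the loop is the usual square, pentagon, hexagon or octagon relation, or else a repeated mutation. These represent the identity \cite{FZ,FG}.

\begin{cor}\label{cor:modular}
The cluster modular group of an exchange matrix of rank two is finitely generated.
\end{cor}

\begin{proof}
Let $s$ be the seed of $B$, and choose $\Sigma$ so that $c_s$ is standard. A representative traces a path from $c_s$ to another chart, and its permutation identifies the seed of that chart with $s$. Since $s$ is full, this identification determines an automorphism of $U(s)$. Concatenation of representatives corresponds to composition of automorphisms. The automorphisms that occur form the stabilizer of the equivalence class of $c_s$. By Corollary~\ref{cor:graph} this subgroup has finite index in $\Aut(U(s))$, so it is finitely generated.

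Choose a representative for each of its generators. Modulo these, any representative induces the identity, and so traces a loop at $c_s$. By Theorem~\ref{thm:standard}(2), we may assume that the loop consists of standard charts. There are finitely many of these, even when the nodes are labeled, and finitely many moves and relabelings between them. Hence such loops are generated by finitely many.
\end{proof}

We turn to polygons. A \emph{Fano polygon} $P$ is a convex lattice polygon with primitive vertices and with the origin in its interior. Put $g(x)=\min_{y\in P}\langle x,y\rangle$ on the dual plane. For a primitive vector $w$, let $\ell(w)$ be the lattice length of the edge with inner normal $w$, or $0$ if there is no such edge. We use the following facts from \cite[Section 2]{KNP}. The polygon $P$ has a mutation with respect to $w$ exactly when $\ell(w)\ge|g(w)|$. The function of the mutated polygon is $g\circ\mu^{-1}$, where $\mu$ is the map \eqref{eq:mu} for the vector $w$ and weight one. Mutation equivalence of polygons is considered up to $GL(2,\Z)$.

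\begin{cor}\label{cor:fano}
There is an algorithm which decides whether two Fano polygons are mutation equivalent.
\end{cor}

\begin{proof}
Write $\ell(w)=k(w)|g(w)|+\rho(w)$ with $k(w)\in\Z$ and $0\le\rho(w)<|g(w)|$. Let $s$ be the seed with $k(w)$ nodes of weight one on each ray $w$, and regard $g$ as a function on $U=U(s)$. Take a fan containing the occupied rays and on whose sectors $g$ is linear. If $x,y$ are the neighbors of $w$ in this fan, then
\[
g(x)+g(y)+d(w)g(w)=-\ell(w),\qquad g(x)+g(y)+e(w)g(w)=-\rho(w).
\]
So $\rho$ depends only on the pair $(U,g)$. These formulas show that mutations of $P$ are exactly the chart moves, with $U$ and $g$ fixed. Consequently $P'$ is equivalent to $P$ if and only if, for $P'$ or for its mirror image, there is an isomorphism $\psi\colon U(s')\to U$ such that $g\circ\psi=g'$ and $\psi(c_{s'})$ is equivalent to $c_s$.

Suppose first that $\rho'(w')\neq0$ for some ray $w'$. Then $\psi$ must send $w'$ to one of the finitely many rays $w$ with $\rho(w)\ne0$. It must also match the differentials of $g'$ and $g$ on the counterclockwise sides of these rays. Since $g(w)\neq0$, at most one linear map of determinant one does both. This leaves finitely many candidates for $\psi$. For each of them we test \eqref{eq:iso}, then test $g\circ\psi=g'$ on a common refinement of the fans, and finally compare the charts by Corollary~\ref{cor:graph}.

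If $\rho'$ vanishes identically and $\rho$ does not, the polygons are not equivalent. If both vanish identically, then the toric surfaces of both polygons have only $T$-singularities. Such polygons form exactly ten mutation classes, with known representatives \cite[Theorem 1.2]{KNP}. We then enumerate mutations of each polygon until one of these representatives appears.
\end{proof}

\begin{rk}
For the Markov quiver, an oriented triangle with double arrows, the seed has three nodes of weight two on the rays of the fan of $\mathbb{CP}^2$. Here $e=(-1,-1,-1)$ and $M=-\mathrm{id}$, and the cone is $\R^2/\{\pm1\}$. The charts equivalent to the initial one are the triangles of the Farey tessellation, and chart moves are flips. The standard ones among them are the initial triangle and its three neighbors.
\end{rk}

\begin{rk}
The hypothesis on the rank is used to place all the seeds of a mutation class in one two-dimensional cone. Our argument does not decide mutation equivalence for matrices of rank four or more, and in particular not for quivers with four vertices and nonzero determinant.
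\end{rk}

\end{document}
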